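\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\title{\bf LIE SUPERGROUPS AND\\ SUPER HARISH-CHANDRA PAIRS:\\
A SHORT PROOF OF GAVARINI'S EQUIVALENCES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

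\begin{abstract}
Gavarini defined, by generators and relations, two functors $\Psi^\circ$ and
$\Psi^e$ from super Harish-Chandra pairs to Lie supergroups, and showed that both
are quasi-inverse to the natural functor $\Phi$ in the other direction. We give a
short proof of this theorem, valid at once in the real smooth, real analytic and
complex holomorphic settings. Normal forms are obtained by taking a square root in
a nilpotent group, regularity follows from Yoneda's lemma, and the presentations
are settled by one filtration with abelian quotients. Enveloping algebras and the
Poincar\'e--Birkhoff--Witt theorem for superalgebras are not used.
\end{abstract}

{\small\noindent 2020 {\it MSC}: 58A50, 14M30.\quad
{\it Keywords}: Lie supergroups; super Harish-Chandra pairs; Weil superalgebras.}

\tableofcontents

\section{Introduction}

A Lie supergroup $G$ carries two objects that are easier to handle than $G$
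itself: its reduced Lie group $G_0$ and its tangent Lie superalgebra $\fg$.
Together with the adjoint action, they form a super Harish-Chandra pair $\Phi(G)$.
The problem is to rebuild $G$ from this pair, as explicitly as possible.

Kostant \cite{Kostant} and Koszul \cite{Koszul} proved that $\Phi$ is an
equivalence in the smooth case; for the analytic and holomorphic cases see
\cite{Vis,CF,HMT}. Their constructions rest on the enveloping algebra $U(\fg)$.
Gavarini \cite{Ga} gave an answer of another kind. For a pair $\cP=(G_+,\fg)$ and a
Weil superalgebra $A$, he writes down two groups $G_\cP^\circ(A)$ and $G_\cP^e(A)$
by generators and relations. His main theorem states that each of them is the group
of $A$-points of a Lie supergroup, and that the resulting functors $\Psi^\circ$ and
$\Psi^e$ are quasi-inverse to $\Phi$. His proof reorders words into normal forms,
separates these by an induced module, and reads regularity off the reordering. This
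is done for each recipe, and a parallel analysis is made for an arbitrary Lie
supergroup. Masuoka and Shibata \cite{MS} simplified the first recipe, in its affine
version \cite{Ga0}, by means of group-like elements of $A\otimes U(\fg)$ and the
Poincar\'e--Birkhoff--Witt theorem.

The work closest to ours uses the Campbell--Hausdorff series. The points of a Lie
supergroup form a semidirect product of $G_0$ with a nilpotent group
\cite{Bos,Mol}, and Sch\"utt \cite{Sch}, following Neeb and Salmasian, developed
this into an equivalence for locally convex supergroups. De Goursac and Michel
\cite[Appendix A]{GM} separate the series into an even and an odd factor, obtain a
group law on $G_+\times\fg_1$, and remark that this constructs a supergroup from a
pair; see also \cite{Tu}. Neretin \cite[\S2]{Ne} realizes a Campbell--Hausdorff
group of this type in an enveloping algebra and presents it by generators and
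relations. Thus neither the semidirect product nor the group law used below is new.

In this paper we give a complete proof of Gavarini's theorem, for both functors and
in all three settings (Theorem \ref{main}). We start from the semidirect product
$E_\cP(A)$ of $G_+$ with the Campbell--Hausdorff group of $(\fm\otimes\fg)_0$, where
$\fm$ is the maximal ideal of $A$. Three observations then replace the
computations.
\begin{enumerate}
\item Parity is an involution of this nilpotent group. One square root therefore
gives a closed formula for the even and odd factors of any element, and proves
their uniqueness.
\item The functions on a purely odd vector space form a Weil superalgebra. By
Yoneda's lemma, every natural map out of such a space is a morphism of
supermanifolds. So no regularity has to be checked in the odd directions.
\item Filter the odd generators of $G_\cP^\circ(A)$ by the powers of $\fm$. The
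defining relations make the successive quotients abelian, and the kernel of
$G_\cP^\circ(A)\to E_\cP(A)$ descends through the filtration. So no reordering
algorithm is needed.
\end{enumerate}
Besides the definition of $\Phi$, the proof uses Taylor's formula and the inverse
function theorem for supermanifolds, and the classical description of simply
connected nilpotent Lie groups.

Two comments should be added.

(a) The device in (1) is the polar decomposition of a group with an involution,
familiar from groups of odd order \cite{Gl} and from symmetric spaces \cite{MQZ}.
The fact in (2) is standard, and descent along the powers of a nilpotent ideal
already occurs in \cite{Ga}. We claim no priority for these tools. The contribution
is the short proof that they give together.

(b) In the definition of $G_\cP^e$ in \cite{Ga}, a recursion is stopped too early.
We use the identity that the recursion is meant to produce; Remark \ref{cutoff}
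explains why this correction is necessary.

Sections \ref{prelim} and \ref{phi} recall the background. Section \ref{interlude}
contains the two splittings on which the proof rests. Section \ref{construct}
constructs a Lie supergroup from a pair and identifies it with both of Gavarini's
functors, and Section \ref{equiv} proves the equivalences.

\section{Preliminaries}\label{prelim}

Fix one of the three settings: real smooth, real analytic, or complex holomorphic.
Accordingly $\K$ is $\mathbb R$ or $\mathbb C$. Supermanifolds, Lie groups and their
morphisms are of the chosen type, and they are finite-dimensional, as are all Lie
superalgebras.

\subsection{Points of supermanifolds}

A \emph{Weil superalgebra} is a finite-dimensional supercommutative $\K$-algebra
$A=\K\oplus\fm$, where $\fm=\fm_0\oplus A_1$ is a nilpotent graded ideal. The letters
$A$ and $\fm$ always have this meaning. We write $aX$ for $a\otimes X$, and extend
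even bilinear maps by the sign rule; for instance
$[aX,bY]=(-1)^{|X||b|}ab\,[X,Y]$.

An \emph{$A$-point} of a supermanifold $M$ over $x\in|M|$ is a superalgebra morphism
$\cO_{M,x}\to A$. Let $M(A)$ be the set of all $A$-points, so that $M(\K)=|M|$. A
super vector space $V$ is regarded as a supermanifold, with $V(A)=(A\otimes V)_0$.
We use two standard facts; see \cite{BCF,CCF,Lei}, and also \cite{HMT} for the
analytic cases.

\begin{itemize}
\item[(T)] \emph{Taylor's formula.} A chart centred at $x$ identifies the
$A$-points over $x$ with $(\fm\otimes T_xM)_0$. In such charts a morphism $f$ acts
by its Taylor series at $x$. Since $\fm$ is nilpotent, this is a polynomial map,
and its linear part is $1\otimes d_xf$. Consequently
$(M\times M')(A)=M(A)\times M'(A)$, and two morphisms that agree on $A$-points for
all $A$ are equal.

\item[(I)] \emph{Inverse function theorem.} A morphism that is bijective on the
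underlying spaces and on all tangent superspaces is an isomorphism. By (T), it
suffices that it be bijective on $A$-points whenever $\fm^2=0$.
\end{itemize}

\begin{lemma}\label{yoneda}
Let $V$ be a purely odd vector space and $M$ a supermanifold. Every family of maps
$V(A)\to M(A)$ that is natural in $A$ is induced by a morphism $V\to M$.
\end{lemma}

\begin{proof}
The supermanifold $V$ is a single point with algebra of functions
$\Lambda=\bigwedge V^*$, which is a Weil superalgebra. Hence
$V(A)=\Hom(\Lambda,A)$, and $M(\Lambda)$ is the set of morphisms $V\to M$. Apply
Yoneda's lemma.
\end{proof}

\subsection{Nilpotent Lie groups}

We also use the following classical result \cite[II.6.5 and III.9.5]{Bou}.

\begin{itemize}
\item[(N)] On a nilpotent Lie algebra $\fn$, the Campbell--Hausdorff series
$x*y=x+y+\frac12[x,y]+\cdots$ is a finite sum of brackets. It makes $\fn$ a Lie
group with Lie algebra $\fn$, in which the inverse of $x$ is $-x$ and
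$x*y*(-x)=\exp(\ad x)\,y$. If $N$ is a connected, simply connected Lie group with
Lie algebra $\fn$, then $\exp\colon(\fn,*)\to N$ is an isomorphism of Lie groups.
\end{itemize}

For a Lie superalgebra $\fg$, put
\[
 \fn_\fg(A)=(\fm\otimes\fg)_0=(\fm_0\otimes\fg_0)\oplus(A_1\otimes\fg_1).
\]
This is an ordinary Lie algebra. It is nilpotent, because a bracket of $k$ elements
lies in $\fm^k\otimes\fg$. Its two summands are $\fn_{\fg_0}(A)$ and $\fg_1(A)$.

\section{From Lie supergroups to super Harish-Chandra pairs}\label{phi}

\subsection{Super Harish-Chandra pairs}

\begin{definition}
A \emph{super Harish-Chandra pair}, or simply a \emph{pair}, $\cP=(G_+,\fg)$
consists of a Lie group $G_+$, a Lie superalgebra $\fg$ with
$\fg_0=\mathrm{Lie}(G_+)$, and a representation $\Ad$ of $G_+$ by automorphisms of
$\fg$. This representation must extend the adjoint one on $\fg_0$, and its
differential must be $\ad\colon\fg_0\to\End(\fg)$. A \emph{morphism}
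$(\phi,\varphi)$ of pairs consists of a morphism $\phi$ of Lie groups and a morphism
$\varphi$ of Lie superalgebras with $\varphi|_{\fg_0}=d\phi$ and
$\varphi\circ\Ad(g)=\Ad(\phi(g))\circ\varphi$.
\end{definition}

On $A$-points, $\Ad$ sends $g\in G_+(A)$ to an invertible matrix with entries in
$A_0$. This matrix acts on $A_0\otimes\fg_1$ and on $\fg_1(A)$, and the latter
action comes from a morphism of supermanifolds $G_+\times\fg_1\to\fg_1$.

\subsection{The functor $\Phi$}\label{Phi}

A \emph{Lie supergroup} $G$ is a group object among supermanifolds. Let $G_0$ be its
reduced Lie group and $\fg=T_1G$. For $g\in G_0$, let $\Ad(g)$ be the differential
of conjugation by $g$. In a chart centred at $1$, the Taylor series of the
multiplication has the form
\[
 x\cdot y=x+y+B(x,y)+\text{terms of degree at least }3,
\]
with $B$ even and bilinear. The bracket of $\fg$ is the term of $xyx^{-1}$ that is
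bilinear in $x$ and $y$; that is, $[x,y]=B(x,y)-B(y,x)$ on $\fg(A)$. The functor
$\Phi$ sends $G$ to the pair $(G_0,\fg)$, and a morphism to its reduced morphism and
its differential \cite{CCF}.

Let $N_G(A)$ be the kernel of $G(A)\to G(\K)$, that is, the group of $A$-points
over $1$. By (T), it is the vector space $\fn_\fg(A)$ with the polynomial group law
just displayed. Hence \emph{$N_G(A)$ is a connected, simply connected Lie group with
Lie algebra $\fn_\fg(A)$}. We write $\exp$ for its exponential map.

\section{Interlude: two splittings}\label{interlude}

\subsection{The group of points of a pair}

\begin{definition}
For a pair $\cP=(G_+,\fg)$, let
\[
 E_\cP(A)=G_+\ltimes\big(\fn_\fg(A),*\big),
\]
where $G_+$ acts by $1\otimes\Ad$. We write $e^z$ for $z\in\fn_\fg(A)$ viewed in
this group, so that $e^ze^{z'}=e^{z*z'}$. The construction is functorial in $A$ and
in $\cP$.
\end{definition}

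\begin{proposition}\label{points}
For every Lie supergroup $G$, the map
\[
 E_{\Phi(G)}(A)\longrightarrow G(A),\qquad g\,e^z\longmapsto g\exp z,
\]
is a group isomorphism, natural in $A$ and in $G$.
\end{proposition}

\begin{proof}
The morphisms $\K\to A\to\K$ give $G(A)=G(\K)\ltimes N_G(A)$. By (N) and
\S\ref{Phi}, the map $\exp\colon(\fn_\fg(A),*)\to N_G(A)$ is an isomorphism.
Conjugation by $g\in G(\K)$, a morphism $f$ of Weil superalgebras, and a morphism
$\phi$ of Lie supergroups all induce Lie group homomorphisms between the groups
$N_G(A)$. By (T), their differentials are $1\otimes\Ad(g)$, $f\otimes1$ and
$1\otimes d\phi$. Homomorphisms commute with exponential maps, so the stated map is
a homomorphism and is natural.
\end{proof}

Apply this to the ordinary Lie group $G_+$ of a pair $\cP$. It identifies $G_+(A)$
with the subgroup $G_+\ltimes\fn_{\fg_0}(A)$ of $E_\cP(A)$, naturally in $A$ and
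$\cP$. We make this identification from now on; thus $e^u=\exp u$ for
$u\in\fn_{\fg_0}(A)$.

\subsection{Splitting by parity}

\begin{lemma}\label{polar}
Let $\sigma$ be an automorphism of a nilpotent Lie algebra $\fn$, with $\sigma^2=1$.
Every $z\in\fn$ has a unique factorization $z=u*v$ with $\sigma u=u$ and
$\sigma v=-v$, namely
\begin{equation}\label{root}
 v=\tfrac12\big((-\sigma z)*z\big),\qquad u=z*(-v).
\end{equation}
\end{lemma}

\begin{proof}
The map $\sigma$ preserves $*$. If $z=u*v$ is such a factorization, then
$(-\sigma z)*z=v*(-u)*u*v=2v$, which proves uniqueness. Conversely, define $v$ and
$u$ by \eqref{root}. Then $\sigma(2v)=(-z)*\sigma z$ is the inverse of $2v$, so
$\sigma v=-v$. Since $z=\sigma z*2v$, we get $u=\sigma z*v=\sigma u$.
\end{proof}

We take $\fn=\fn_\fg(A)$, with $\sigma=1$ on $\fn_{\fg_0}(A)$ and $\sigma=-1$ on
$\fg_1(A)$. For $v,w\in\fg_1(A)$, the lemma applied to $v*w$ gives
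\begin{equation}\label{factor}
 v*w=Z_0(v,w)*Z_1(v,w),\qquad Z_0(v,w)\in\fn_{\fg_0}(A),\quad Z_1(v,w)\in\fg_1(A),
\end{equation}
where
\[
 Z_1(v,w)=\tfrac12\,(w*2v*w),\qquad Z_0(v,w)=v*w*\big(-Z_1(v,w)\big).
\]

\begin{proposition}\label{split}
Let $\cP=(G_+,\fg)$ be a pair.
\begin{itemize}
\item[(a)] The map $G_+(A)\times\fg_1(A)\to E_\cP(A)$, $(g,v)\mapsto g\,e^v$, is a
bijection, natural in $A$ and $\cP$.
\item[(b)] For $g\in G_+(A)$ and $v,w\in\fg_1(A)$,
\[
 g\,e^v g^{-1}=e^{\Ad(g)v},\qquad e^ve^w=\exp\big(Z_0(v,w)\big)\,e^{Z_1(v,w)}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is Lemma \ref{polar}, and the second formula in (b) is \eqref{factor}. The
first formula holds for $g\in G_+$ by the definition of $E_\cP(A)$, so it remains to
treat $g=\exp u$ with $u\in\fn_{\fg_0}(A)$. By (N), we need
$\Ad(\exp u)=\exp(\ad u)$. This holds because $\Ad$ induces a Lie group homomorphism
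\[
 N_{G_+}(A)\longrightarrow N_{\GL(\fg_1)}(A)=1+\fm_0\otimes\End(\fg_1)
\]
whose differential is $\ad$.
\end{proof}

\section{From super Harish-Chandra pairs to Lie supergroups}\label{construct}

In this section $\cP=(G_+,\fg)$ is a pair and $Y_1,\dots,Y_q$ is any ordered basis
of $\fg_1$.

\subsection{The functor $E_\cP$ as a Lie supergroup}

\begin{theorem}\label{supergroup}
\leavevmode
\begin{itemize}
\item[(a)] The supermanifold $G_\cP=G_+\times\fg_1$ has a unique structure of Lie
supergroup for which $(g,v)\mapsto g\,e^v$ is a group isomorphism
$G_\cP(A)\to E_\cP(A)$ for all $A$.
\item[(b)] The rules $\Psi(\cP)=G_\cP$ and
$\Psi(\phi,\varphi)=\phi\times\varphi|_{\fg_1}$ define a functor from pairs to Lie
supergroups.
\item[(c)] The maps
$(g,\eta_1,\dots,\eta_q)\mapsto g\,e^{\eta_1Y_1}\cdots e^{\eta_qY_q}$ come from an
isomorphism of supermanifolds $G_+\times\K^{0|q}\to G_\cP$.
\end{itemize}
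\end{theorem}

\begin{proof}
(a) By Proposition \ref{split}, the operations of $E_\cP(A)$ read
\begin{align*}
 (g,v)(h,w)&=\big(gh\exp Z_0(v',w),\ Z_1(v',w)\big),\qquad v'=\Ad(h^{-1})v,\\
 (g,v)^{-1}&=\big(g^{-1},\,-\Ad(g)v\big).
\end{align*}
The map $(v,w)\mapsto(\exp Z_0(v,w),Z_1(v,w))$ is natural in $A$. By Lemma
\ref{yoneda}, it comes from a morphism $\fg_1\times\fg_1\to G_+\times\fg_1$. The
other ingredients are the group operations of $G_+$, its action on $\fg_1$, and
$v\mapsto-v$. Hence multiplication and inversion are morphisms. The group axioms and
the uniqueness follow from (T).

(b) By the naturality in Proposition \ref{split}(a), the morphism
$\phi\times\varphi|_{\fg_1}$ acts on $A$-points as the homomorphism
$E_\cP(A)\to E_{\cP'}(A)$ induced by $(\phi,\varphi)\colon\cP\to\cP'$. By (T), it is
a morphism of Lie supergroups.

(c) The map is a product in $G_\cP$ of morphisms, hence a morphism. When $\fm^2=0$
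it is the bijection $(g,\eta)\mapsto(g,\sum_i\eta_iY_i)$. Apply (I).
\end{proof}

\subsection{Gavarini's two recipes}

We recall \cite[Definitions 5.1.1 and 5.3.1]{Ga}. The symbols $x_\eta(Y)$ and $y(v)$
below are written there as $(1+\eta Y)$ and $\exp(v)$.

\begin{definition}\label{recipes}
Each of the following two groups has the elements $g\in G_+(A)$ among its
generators, and the multiplication table of $G_+(A)$ among its relations.

(a) The group $G_\cP^\circ(A)$ has further generators $x_\eta(Y)$, for $\eta\in A_1$
and $Y\in\fg_1$, and further relations
\begin{gather}
 x_\eta(Y)\,g=g\,x_\eta\big(\Ad(g^{-1})Y\big),\tag{R1}\\
 x_{\eta'}(Y)\,x_\eta(Y)=\exp\big(\tfrac12\eta\eta'[Y,Y]\big)\,x_{\eta+\eta'}(Y),
   \tag{R2}\\
 x_{\eta'}(Y')\,x_\eta(Y)=\exp\big(\eta\eta'[Y,Y']\big)\,x_\eta(Y)\,x_{\eta'}(Y'),
   \tag{R3}\\
 x_\eta(Y)\,x_\eta(Y')=x_\eta(Y+Y'),\quad x_{c\eta}(Y)=x_\eta(cY),\quad
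 x_\eta(0)=x_0(Y)=1,\tag{R4}
\end{gather}
where $c\in\K$. In (R1) the element $\Ad(g^{-1})Y$ lies in $A_0\otimes\fg_1$, and
$x_\eta(\sum_i a_iY_i)$ stands for $\prod_i x_{\eta a_i}(Y_i)$. By (R2)--(R4) and
$\eta^2=0$, these factors commute, and their product depends only on the tensor
$\sum_i a_iY_i$ and is additive in it.

(b) The group $G_\cP^e(A)$ has further generators $y(v)$, for $v\in\fg_1(A)$, and
further relations
\[
 y(0)=1,\qquad y(v)\,g=g\,y\big(\Ad(g^{-1})v\big),\qquad
 y(v)\,y(w)=\exp\big(Z_0(v,w)\big)\,y\big(Z_1(v,w)\big).
\]

Morphisms of Weil superalgebras and of pairs act on the generators through $g$,
$\eta$, $Y$ and $v$. One sets $\Psi^\circ(\cP)=G_\cP^\circ$ and
$\Psi^e(\cP)=G_\cP^e$.
\end{definition}

\begin{remark}\label{cutoff}
In \cite{Ga} the last relation is written with $P_0(v,w)$ and $v+w+P_1(v,w)$ in
place of $Z_0$ and $Z_1$. The Lie expressions $P_0$ and $P_1$ have terms of even and
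odd degree respectively, and are required to satisfy \eqref{factor}. By Lemma
\ref{polar}, this requirement determines their values, which are ours.

They are computed in \cite[Lemma 4.2.5(h)]{Ga} by a recursion whose $n$-th stage is
exact up to degree $n$, and which is stopped at $n=q$. One should take $n\ge2q$
instead: a monomial of degree greater than $2q$ repeats one of the $2q$ odd
coordinates of $v$ and $w$, so it vanishes. The smaller bound does not suffice. For
$q=1$ it gives $P_0=P_1=0$, whereas $[\eta Y,\eta'Y]=-\eta\eta'[Y,Y]$ need not be
zero.
\end{remark}

\subsection{Both recipes give $G_\cP$}

\begin{theorem}\label{present}
The assignments $g\mapsto g$, $x_\eta(Y)\mapsto e^{\eta Y}$ and $y(v)\mapsto e^v$
define group isomorphisms
\[
 G_\cP^\circ(A)\longrightarrow E_\cP(A),\qquad G_\cP^e(A)\longrightarrow E_\cP(A),
\]
natural in $A$ and $\cP$.
\end{theorem}

\begin{proof}
Naturality is clear on generators.

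The relations of $G_\cP^e(A)$ hold in $E_\cP(A)$ by Proposition \ref{split}(b). They
give $y(v)^{-1}=y(-v)$, and they bring every word to the form $g\,y(v)$. By
Proposition \ref{split}(a), the second map is therefore bijective.

Now consider $\Gamma=G_\cP^\circ(A)$. For $v=\eta Y$ and $w=\eta'Y'$ we have
$[w,v]=\eta\eta'[Y,Y']$, and all longer brackets vanish. Hence
\[
 e^we^v=e^{[w,v]/2}\,e^{v+w}=e^{[w,v]}\,e^ve^w,
\]
which gives (R2)--(R4) in $E_\cP(A)$. Relation (R1) follows from Proposition
\ref{split}(b), since the elements $\eta a_iY_i$ commute. So we have a homomorphism
$\pi\colon\Gamma\to E_\cP(A)$. It is surjective by Theorem \ref{supergroup}(c). It
is the identity on $G_+(A)$, which is thus a subgroup of $\Gamma$ meeting $\ker\pi$
trivially.

Put $N=N_{G_+}(A)$. For $k\ge1$, let $F_k\subseteq\Gamma$ be generated by $N$ and by
the $x_\eta(Y)$ with $\eta\in A_1\cap\fm^k$. Then $F_k=N$ for large $k$. By (R1),
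$G_+$ normalizes $F_1$, so $\Gamma=G_+F_1$. Since $\pi(F_1)$ lies in the factor
$\fn_\fg(A)$ of $E_\cP(A)$, we get $\ker\pi\subseteq F_1$. It remains to prove
\begin{equation}\label{descent}
 F_k\cap\ker\pi\subseteq F_{k+1}\qquad(k\ge1),
\end{equation}
for then $\ker\pi\subseteq N$, and so $\ker\pi=1$.

The commutator of any two generators of $F_k$ lies in $F_{k+1}$. For two elements of
$N$ this is clear, and for two $x$'s it is (R3). For $n\in N$ we have
$\Ad(n^{-1})Y=Y+W$ with $W\in\fm_0\otimes\fg_1$, so (R1) gives
\[
 n^{-1}x_\eta(Y)\,n=x_\eta(Y)\,x_\eta(W),\qquad x_\eta(W)\in F_{k+1}.
\]
The generating set of $F_k$ is closed under inversion and contains that of
$F_{k+1}$. Hence $F_{k+1}$ is normal in $F_k$, with abelian quotient. By (R2) and
(R4), the class of $x_\eta(Y)$ in this quotient is additive in $\eta$ and in $Y$,
and scalars pass from one to the other. Every $\gamma\in F_k$ can therefore be
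written as
\[
 \gamma=\gamma'\,x_{\eta_1}(Y_1)\cdots x_{\eta_q}(Y_q),\qquad
 \gamma'\in F_{k+1},\quad\eta_i\in A_1\cap\fm^k.
\]
Suppose that $\pi(\gamma)=1$, and pass to $\bar A=A/\fm^{k+1}$. There $\pi(\gamma')$
becomes an element $g\in G_+(\bar A)$, and $\bar\eta_i\bar\eta_j=0$ because
$2k\ge k+1$. Thus $1=g\,e^{\sum_i\bar\eta_iY_i}$ in $E_\cP(\bar A)$. By Proposition
\ref{split}(a), all the $\bar\eta_i$ vanish. So $\gamma\in F_{k+1}$, which proves
\eqref{descent}.
\end{proof}

\section{The equivalences}\label{equiv}

\subsection{The composite $\Phi\circ\Psi$}

\begin{proposition}\label{first}
The functor $\Phi\circ\Psi$ is isomorphic to the identity functor on pairs.
\end{proposition}

\begin{proof}
Let $G=G_\cP$. Its reduced group is $G_+$, and its tangent superspace at $1$ is
$\fg_0\oplus\fg_1=\fg$. Under these identifications, $\Psi(\phi,\varphi)$ has
reduced morphism $\phi$ and differential $\varphi$. We must show that the bracket
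and the $G_+$-action that $G$ induces on $\fg$ are the given ones.

With the notation of Lemma \ref{polar}, consider
\[
 j\colon\big(\fn_\fg(A),*\big)\longrightarrow N_G(A)=N_{G_+}(A)\times\fg_1(A),
 \qquad z=u*v\longmapsto(\exp u,\,v),
\]
where the source carries the given structure. Under $G(A)\cong E_\cP(A)$ this is the
map $z\mapsto e^z$, so it is a $G_+$-equivariant group homomorphism. By
\eqref{root}, $u$ and $v$ are polynomial in $z$, and their linear parts are the two
components of $z$. So $j$ is a homomorphism of Lie groups whose differential is the
identity. By \S\ref{Phi}, the two brackets therefore agree on $\fn_\fg(A)$, and by
equivariance so do the two actions.

Take for $A$ the Grassmann algebra on four generators. Its maximal ideal contains
elements $a,b$ of any prescribed parities with $ab\ne0$. Evaluating on $aX$ and
$bY$, for homogeneous $X,Y\in\fg$, shows that the brackets and the actions agree on
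$\fg$.
\end{proof}

\subsection{The composite $\Psi\circ\Phi$ and the main theorem}

\begin{proposition}\label{second}
The functor $\Psi\circ\Phi$ is isomorphic to the identity functor on Lie
supergroups.
\end{proposition}

\begin{proof}
Theorem \ref{supergroup} and Proposition \ref{points} give group isomorphisms
\[
 G_{\Phi(G)}(A)\cong E_{\Phi(G)}(A)\cong G(A),
\]
natural in $A$ and $G$. By naturality for the inclusion $G_0\to G$, their composite
is $(g,v)\mapsto g\exp v$ on $G_0(A)\times\fg_1(A)$. By Lemma \ref{yoneda},
$\exp\colon\fg_1(A)\to G(A)$ comes from a morphism $\fg_1\to G$. So the composite
comes from a morphism $G_0\times\fg_1\to G$. This morphism is an isomorphism of
supermanifolds by (I). By (T), it respects the group laws and is natural in $G$.
\end{proof}

\begin{theorem}[Gavarini]\label{main}
In each of the real smooth, real analytic and complex holomorphic settings, the
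following hold.
\begin{itemize}
\item[(a)] For every pair $\cP$, the functors $G_\cP^\circ$ and $G_\cP^e$ are the
functors of points of Lie supergroups. For every ordered basis of $\fg_1$, the maps
\[
 (g,\eta)\longmapsto g\,x_{\eta_1}(Y_1)\cdots x_{\eta_q}(Y_q),\qquad
 (g,\eta)\longmapsto g\,y\big(\textstyle\sum_i\eta_iY_i\big)
\]
are isomorphisms of supermanifolds from $G_+\times\K^{0|q}$ onto $G_\cP^\circ$ and
$G_\cP^e$ respectively.
\item[(b)] Both $\Psi^\circ$ and $\Psi^e$ are functors from super Harish-Chandra
pairs to Lie supergroups, and both are quasi-inverse to $\Phi$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{present} identifies $G_\cP^\circ$ and $G_\cP^e$, naturally in $\cP$,
with the functor of points of $G_\cP=\Psi(\cP)$. Part (a) is then Theorem
\ref{supergroup}(a) and (c). Part (b) is Theorem \ref{supergroup}(b) together with
Propositions \ref{first} and \ref{second}.
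\end{proof}

\begin{remark}
The manifold structures on $G_\cP^\circ(A)$ and $G_\cP^e(A)$ are defined in
\cite{Ga} by transport along the two maps in (a), so they coincide with those
obtained here. Combining (a) with Proposition \ref{second} also gives the two global
splittings $G_0\times\K^{0|q}\cong G$ of an arbitrary Lie supergroup.
\end{remark}

\end{document}
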